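\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Joint decay of the two parts of a null series]{Joint decay of the analytic and anti-analytic parts of a trigonometric null series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozma and Olevski\u{\i} determined, for regular weights, how fast the negative coefficients of a trigonometric series converging to zero almost everywhere can decrease. We prescribe bounds on both halves of the spectrum and give a necessary and sufficient condition for such a series to exist. The bound on the positive coefficients is doubling, and the bound on the tails of the negative ones is an arbitrary monotone function. The condition contains their threshold and shows how it changes for irregular weights.
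\end{abstract}
\maketitle

\section{Results}

A null series is a nontrivial trigonometric series
\begin{equation}\label{series}
\sum c(n)e^{int}
\end{equation}
which converges to zero almost everywhere (a.e.). The first one was found by Menshov. By the theorem of Iva\v{s}ev-Musatov \cite{I57}, in the form due to K\"orner \cite{K}, every doubling sequence that decreases to zero and is not in $l^2$ majorizes $|c(\pm n)|$ for some null series.

Kozma and Olevski\u{\i} discovered that the two halves of the spectrum can behave very differently. The anti-analytic part may be in $L^2$ \cite{KO03}, and even in $C^\infty$ \cite{KO04,KO06}. They proved that the estimate
\begin{equation}\label{qa}
c(n)=O\bigl(\exp(-\omega(\log|n|))\bigr),\qquad n<0,
\end{equation}
is impossible if $\omega(t)/t$ increases and $\sum1/\omega(n)<\infty$. It is possible if the sum diverges and $\omega(t)/t$ is concave, or, as noted in \cite{KO06}, if the sum diverges, $\omega(t)/t$ increases and $\omega(t)=e^{o(t)}$. These theorems impose no rate of decay on the positive coefficients. For related one-sided phenomena see \cite{BEK04,KO13,LP26}.

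Here we find what smoothness of the anti-analytic part costs on the positive side, and we remove the regularity of $\omega$. We begin with a special case.

\begin{thm}\label{smooth}
There is a null series whose anti-analytic part is in $C^\infty$ and for which
\[
c(n)=O\Bigl(n^{-1/2}\exp\frac{\log n}{\log\log n}\Bigr),\qquad n\to+\infty.
\]
If $\log\log n$ is replaced by $(\log\log n)^{1+\varepsilon}$, there is no such series, even when only $c(n)=O(1/|n|)$ is required for $n<0$.
\end{thm}

In general, let $a(n)$, $n\ge1$, be a positive nonincreasing sequence, and let $\rho:[0,\infty)\to[1,\infty)$ be any nondecreasing function. Put
\[
A(N)=1+\sum_{n=1}^Na(n)^2,\qquad \rho^*(x)=x\int_x^\infty\frac{\rho(u)}{u^2}\,du .
\]
The function $\rho^*$ is nondecreasing and $\rho\le\rho^*\le\infty$. We measure the anti-analytic part by its tails:
\begin{equation}\label{tails}
\Bigl(\sum_{n\ge N}|c(-n)|^2\Bigr)^{1/2}\le e^{-\rho(N)},\qquad N=1,2,\dots
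\end{equation}

\begin{thm}\label{exist}
Suppose that $a(n)\to0$, $\inf a(2n)/a(n)>0$, and
\begin{equation}\label{crit}
\sum_{n=1}^\infty\frac{a(n)^2}{A(n)\rho^*(n)}=\infty .
\end{equation}
Then there is a null series which satisfies \eqref{tails} and $|c(n)|\le a(n)$ for $n\ge1$. It converges to zero outside a compact set of measure zero.
\end{thm}

The condition is also necessary. Here the doubling assumption is not needed, and the positive coefficients need only be controlled on average.

\begin{thm}\label{unique}
Suppose that the sum in \eqref{crit} is finite. If a series \eqref{series} converges to zero a.e.\ and satisfies \eqref{tails} and $\sum_{n=1}^N|c(n)|^2=O(A(N))$, then all its coefficients vanish.
\end{thm}

For $\rho\equiv1$, condition \eqref{crit} says that $a\notin l^2$. So the Iva\v{s}ev-Musatov bound on the positive side is always compatible with an anti-analytic part in $L^2$. At the other extreme, $\rho^*\equiv\infty$ is the classical quasi-analytic case of Beurling \cite{B89} and Borichev \cite{B88}. For the estimate \eqref{qa} we obtain the following.

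\begin{cor*}
Let $\omega$ be nondecreasing, $\omega(t)\ge t$, and $\omega^*(t)=\int_0^\infty\omega(t+s)e^{-s}\,ds$. A null series satisfying \eqref{qa} exists if and only if
\begin{equation}\label{critw}
\sum1/\omega^*(n)=\infty .
\end{equation}
In that case it can be chosen with $c(n)=O(n^{-1/2+\varepsilon})$, $n>0$, for every $\varepsilon>0$.
\end{cor*}

If $\omega(t)=O(e^{\theta t})$ for some $\theta<1$, then \eqref{critw} is equivalent to $\sum1/\omega(n)=\infty$. In general it is strictly stronger. In \S\ref{cons} we give an $\omega$ with $\omega(t)/t$ increasing, $\sum1/\omega(n)=\infty$ and $\sum\omega(\log n)/n^2<\infty$, for which \eqref{qa} still forces uniqueness. We do not treat existence for non-doubling $a$, nor the pointwise bound \eqref{qa} for irregular $\omega$ below $t$.

From \cite{KO04,KO06} we take the idea of making an analytic function very small on a thin set at the price of slight growth elsewhere, and the use of harmonic measure for uniqueness. Their random Cantor set is replaced by a product of Menshov type, mollified after each step. As in the Iva\v{s}ev-Musatov constructions, the frequency of each factor varies along the circle. We choose the frequencies greedily, which avoids logarithmic losses. The passage from $\rho$ to $\rho^*$ in Theorem \ref{unique} rests on a local, quantitative form of Beurling's Laplace transform argument \cite{B89}.

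\section{Construction}

Throughout, $\T=\R/2\pi\mathbb Z$. The letters $c,C$ denote positive constants which may depend on the data of the theorem being proved, but not on $k$ or $n$.

\subsection{Scales}
Extend $A$ to $[0,\infty)$ piecewise linearly, with $A(0)=1$. It is concave, so
\begin{equation}\label{conc}
A(\lambda x)\le\lambda A(x),\qquad\lambda\ge1 .
\end{equation}
If $A$ is bounded, then \eqref{crit} fails and Theorem \ref{unique} is trivial, since then $\{c(n)\}\in l^2$. So assume $A\to\infty$, and define
\[
E_k=\exp(2^k),\qquad A(N_k)=E_k .
\]
By \eqref{conc}, $N_{k+1}\ge E_kN_k$. For large $k$, the sum of $a(n)^2/A(n)$ over $N_k<n\le N_{k+1}$ is comparable to $2^k$. Hence \eqref{crit} is equivalent to
\begin{equation}\label{cond}
\sum_k 2^k/\rho^*(N_k)=\infty .
\end{equation}

In this section and the next we prove Theorem \ref{exist}. We may assume $a\le1$. Fix an integer $P\ge2$ such that
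\begin{equation}\label{doubl}
a(m)\le C(n/m)^{P/2}a(n),\qquad m\le n .
\end{equation}
Put
\[
L_k=\rho^*(N_{k+2})+2^{k+3},\qquad \delta_k=\frac{2^k}{100L_k}.
\]
By \eqref{cond}, $\sum\delta_k=\infty$, and the terms with $L_k>k^22^k$ have a finite sum. So there is a set $\K$ of positive integers, no two of them consecutive, with
\begin{equation}\label{good}
L_k\le k^22^k\quad(k\in\K),\qquad\sum_{k\in\K}\delta_k=\infty .
\end{equation}
Until the end of \S\ref{est}, all ranks $i,k$ belong to $\K$. We take $\min\K$ as large as the estimates require.

\subsection{Two auxiliary objects}
Write $\|\varphi\|_*=\sum_m(1+|m|)^{P+2}|\widehat\varphi(m)|$.

\begin{lem}\label{block}
There is $\varphi_k\in C^\infty(\T)$, vanishing on $[-\delta_k,\delta_k]$, with
\[
\widehat{\varphi_k}(0)=1,\qquad\sum_{m<0}|\widehat{\varphi_k}(m)|\le e^{-L_k},\qquad\|\varphi_k\|_*\le E_k^{1/20}.
\]
\end{lem}

\begin{proof}
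Write $L=L_k$, $\delta=\delta_k$. Fix a smooth function $0\le b_0\le1$, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. For $|t|\le\pi$ let $b(t)=b_0(t/\delta)$ and $g(t)=b_0(2t/\delta)$. With $\widetilde b$ the conjugate function, put
\[
h=\exp\bigl(2L(\widehat b(0)-b-i\widetilde b)\bigr).
\]
Then $h$ has no negative frequencies and $\widehat h(0)=1$. Since $\widehat b(0)\le\delta$, we have $|h|\le E_k^{1/50}$ everywhere and $|h|\le e^{-3L/2}$ on the support of $g$.

By \eqref{good}, $L/\delta\le C^k$. So the derivatives of $h$ and $g$ of order at most $P+4$ are bounded by $C^k|h|$ and $C^k$ respectively. Therefore
\[
\|h-hg\|_*\le C^kE_k^{1/50},\qquad\sum_m|\widehat{hg}(m)|\le C^ke^{-3L/2}\le\tfrac12e^{-L}.
\]
Take $\varphi_k=(h-hg)/(1-\widehat{hg}(0))$.
\end{proof}

It follows that
\begin{equation}\label{prod}
\prod_{i\le k}3\|\varphi_i\|_*\le E_k^{1/8}.
\end{equation}
The next lemma is the classical infinite convolution from the theory of non-quasi-analytic classes.

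\begin{lem}\label{moll}
There is a probability measure $\mu_k$ on $[-s_k,s_k]$, $s_k=3L_k/N_{k+2}$, with
\[
|\widehat{\mu_k}(n)|\le e^{-\rho(|n|)}/A(|n|),\qquad|n|\ge N_{k+2},
\]
where $\widehat{\mu_k}(n)=\int e^{-int}d\mu_k$.
\end{lem}

\begin{proof}
Let $N=N_{k+2}$, $r=\rho+\log A$, and $x_j=\inf\{x\ge N:r(x)>j-1\}$ for $j\ge1$. By \eqref{conc},
\[
\sum_j\frac1{x_j}\le\int_N^\infty\frac{r(x)+1}{x^2}\,dx\le\frac{\rho^*(N)+\log A(N)+2}{N}\le\frac{L_k}N .
\]
Let $\mu_k$ be the convolution of the uniform distributions on $[-e/x_j,e/x_j]$. If $|n|\ge N$, then at least $r(|n|)$ indices satisfy $x_j\le|n|$. Each of them contributes a factor of modulus at most $1/e$.
\end{proof}

Since $N_{k+2}\ge E_{k+1}N_{k+1}$, \eqref{good} gives
\begin{equation}\label{shift}
\sum_{i\ge k}s_i<\eta_k:=\frac{\delta_k}{2N_{k+1}} .
\end{equation}

\subsection{Arcs}
Fix $k$. Let $\ell$ run through the integer powers of $2$ with
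\begin{equation}\label{range}
\frac{a(\lfloor N_{k+1}\rfloor)}{2E_k}<\ell\le\frac{a(1)}{E_k},
\end{equation}
and put $X_\ell=\max\{n\le N_{k+1}:a(n)\ge\ell E_k\}$. Then
\[
\sum_\ell\ell^2X_\ell=\sum_{n\le N_{k+1}}\ \sum_{\ell\le a(n)/E_k}\ell^2 .
\]
The inner sum lies between $\frac14a(n)^2E_k^{-2}$ and $\frac43a(n)^2E_k^{-2}$. As $A(N_{k+1})=E_k^2$, the total lies between $\frac15$ and $\frac43$. Call $\ell$ \emph{admissible} if
\begin{equation}\label{adm}
X_\ell\ge4N_k,\qquad\ell X_\ell\ge\ell^{-1/2}.
\end{equation}
The other $\ell$ contribute at most $\frac43A(4N_k)E_k^{-2}+\sum\ell^{1/2}=o(1)$.

For each admissible $\ell$ take $p_\ell=\lfloor\ell X_\ell/4\rfloor$ arcs of length $\ell$. Their total length is between $\frac1{30}$ and $\frac13$, so we can place them disjointly in $\T$. These are the \emph{arcs of rank $k$}. If $I$ has rank $k$ and $J$ has rank $i<k$, then \eqref{range} and \eqref{adm} give
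\begin{equation}\label{sep}
|I|\le\frac{a(\lfloor N_{i+1}\rfloor)}{E_k}\le\frac{2E_i}{E_k}|J|,\qquad\eta_i\le\frac{|J|}{16}.
\end{equation}

Each arc $I$ of rank $k$ and length $\ell$ will receive a frequency $\xi_I$, which is a multiple of $1/\ell$ in $[X_\ell/2,X_\ell]$. There are more than $p_\ell$ such numbers. Suppose that the lower ranks have already received their frequencies. Define the vector $\xi(I)=(\xi_i(I))_{i\le k}$ as follows: $\xi_i(I)=\xi_J$ if $I$ lies in an arc $J$ of rank $i$, and $\xi_i(I)=0$ otherwise. In particular $\xi_k(I)=\xi_I$. Let $\mathcal M$ be the set of integer vectors $m=(m_i)_{i\le k}$ with $m_k\ne0$, and put
\[
W(m)=\prod_{i\le k}3(1+|m_i|)^2,\qquad\text{so that}\quad\sum_{m\in\mathcal M}\frac1{W(m)}\le1 .
\]

\begin{lem}\label{greedy}
The frequencies can be chosen so that, for every admissible $\ell$, every $m\in\mathcal M$ and every $j\in\mathbb Z$, at most $W(m)$ arcs $I$ of rank $k$ and length $\ell$ satisfy $m\cdot\xi(I)\in[j/\ell,(j+1)/\ell)$.
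\end{lem}

\begin{proof}
Treat the arcs of length $\ell$ one at a time. Call a pair $(m,j)$ full if $W(m)$ of the arcs already treated satisfy the inclusion. There are at most $\sum_mp_\ell/W(m)\le p_\ell$ full pairs. Since $m_k\ne0$, each full pair forbids at most one value of the next frequency. So some value remains available.
\end{proof}

\subsection{The induction}
Fix a smooth function $0\le\chi\le1$ on $\R$, supported in $[-\frac14,\frac14]$ and equal to $1$ on $[-\frac18,\frac18]$, with $|\widehat\chi(x)|\le Ce^{-\sqrt{|x|}}$. For an arc $I$ with centre $t_I$ let $\chi_I(t)=\chi((t-t_I)/|I|)$. Let $I^\circ$ be the concentric open arc of length $|I|/8$. Given phases $\theta_I$, define
\begin{align*}
\Phi_k(t)&=1+\sum_{I\text{ of rank }k}\chi_I(t)\bigl(\varphi_k(\xi_It+\theta_I)-1\bigr),\\
H_k&=\bigcup_{I\text{ of rank }k}\{t\in I^\circ:\operatorname{dist}(\xi_It+\theta_I,2\pi\mathbb Z)<\delta_k/2\}.
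\end{align*}
The set $H_k$ is open, and $\Phi_k$ vanishes on its $\eta_k$-neighbourhood.

At step $k$ we make three choices. Let $K'=\T\setminus\bigcup_{i<k}H_i$. First rotate the system of arcs of rank $k$ so that the $I^\circ$ cover at least a fixed proportion of $K'$. This is possible by averaging over rotations. Next choose the frequencies by Lemma \ref{greedy}. Finally choose each $\theta_I$, again by averaging, so that $H_k$ covers at least the proportion $\delta_k/2\pi$ of $K'\cap I^\circ$. Then $|K'\setminus H_k|\le(1-c\delta_k)|K'|$. By \eqref{good}, the compact set
\[
K=\T\setminus\bigcup_kH_k
\]
has measure zero.

Let $k'$ be the predecessor of $k$ in $\K$, with $S_{k'}=1$ when $k=\min\K$. Define
\begin{equation}\label{rec}
D_k=S_{k'}(\Phi_k-1),\qquad S_k=(S_{k'}\Phi_k)*\mu_k=(S_{k'}+D_k)*\mu_k .
\end{equation}
By \eqref{shift}, $S_k$ vanishes on $H_i$ for all $i\le k$. Since $|\Phi_i|\le\|\varphi_i\|_*$, \eqref{prod} shows that $S_{k'}$, $S_{k'}\Phi_k$ and $S_k$ are bounded by $E_k^{1/8}$.

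\section{Estimates}\label{est}

\subsection{The positive spectrum}
We claim that
\begin{equation}\label{pos}
|\widehat{D_k}(n)|\le CE_k^{-7/8}a(n),\qquad n\ge1 .
\end{equation}
By \eqref{rec} and \eqref{shift}, $D_k$ is an average of functions
\[
D(t)=(\Phi_k(t)-1)\prod_{i<k}\Phi_i(t-\sigma_i),\qquad|\sigma_i|\le\eta_i .
\]
So it is enough to estimate such a $D$.

Let $I$ have rank $k$ and let $J$ have rank $i<k$. By \eqref{sep}, if $I$ meets the support of $\chi_J(\cdot-\sigma_i)$, then $I\subset J$. Expanding each $\varphi_i$ in its Fourier series, we get
\[
D(t)=\sum_{I}\sum_{m\in\mathcal M}w(m)\,u_{I,m}(t)\,e^{i(m\cdot\xi(I))t},\qquad w(m)=\prod_{i\le k}|\widehat{\varphi_i}(m_i)| .
\]
Here $u_{I,m}$ is the product of $\chi_I$, a constant of modulus at most $1$, and some functions $\chi_J(\cdot-\sigma_i)$, at most one of each rank. By \eqref{sep}, the numbers $1/|J|$ involved add up to at most $1/|I|$. Hence, if $|I|=\ell$, then $|u_{I,m}^{(j)}|\le C\ell^{-j}$ for $j\le P$, and
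\[
|\widehat{u_{I,m}}(\nu)|\le C\ell(1+\ell|\nu|)^{-P}.
\]

Consider the sum
\[
\Sigma=\sum_{|I|=\ell}\bigl(1+\ell|n-m\cdot\xi(I)|\bigr)^{-P}.
\]
Lemma \ref{greedy} gives $\Sigma\le CW(m)$. Write $|m|=\sum|m_i|$. All entries of $\xi(I)$ are at most $X_\ell$. So for $n\ge2|m|X_\ell$ we also have
\[
\Sigma\le\ell X_\ell(\ell n/2)^{-P}\le C(X_\ell/n)^P,
\]
because $\ell X_\ell\ge1$. Thus, for all $n\ge1$,
\[
\Sigma\le CW(m)|m|^P\min\{1,(X_\ell/n)^P\}.
\]
By \eqref{prod}, $\sum_mw(m)W(m)|m|^P\le E_k^{1/8}$. Therefore
\[
|\widehat D(n)|\le CE_k^{1/8}\sum_\ell\ell\min\{1,(X_\ell/n)^P\}.
\]

Put $\lambda=a(n)/E_k$. The terms with $\ell\le\lambda$ add up to at most $2\lambda$. If $\ell>\lambda$, then $a(X_\ell)>a(n)$, so $X_\ell<n$. By \eqref{doubl},
\[
\ell/\lambda\le a(X_\ell)/a(n)\le C(n/X_\ell)^{P/2}.
\]
The corresponding term is therefore at most $C\lambda^2/\ell$, and these terms add up to at most $C\lambda$. This proves \eqref{pos}.

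Since $|\widehat{\mu_k}|\le1$, summing \eqref{pos} gives
\begin{equation}\label{posS}
|\widehat{S_k}(n)|\le a(n),\qquad n\ge1 .
\end{equation}

\subsection{The negative spectrum}
For real $N\ge0$ write $T_N(g)=(\sum_{n\ge N}|\widehat g(-n)|^2)^{1/2}$. Lemma \ref{moll} gives
\begin{equation}\label{far}
T_N(S_k)\le E_k^{1/8}e^{-\rho(N)}/A(N),\qquad N\ge N_{k+2}.
\end{equation}

For smaller $N$ we split the function
\[
\Phi_k-1=\sum_I\sum_{m\ne0}\widehat{\varphi_k}(m)\chi_I(t)e^{im(\xi_It+\theta_I)}.
\]
The $\chi_I$ have disjoint supports, so the terms with $m<0$ add up to a function bounded by $e^{-L_k}$. For $m>0$ and $|I|=\ell$ we have $m\xi_I-N_k\ge X_\ell/4$. So the frequencies below $N_k$ in these terms involve only $\widehat{\chi_I}(\nu)$ with $|\nu|>X_\ell/4$. By \eqref{adm}, $\ell\le1/E_k$ and \eqref{good}, their total contribution is bounded by
\[
C\|\varphi_k\|_*\sum_\ell\ell X_\ell\,e^{-c\sqrt{\ell X_\ell}}\le CE_k\exp(-cE_k^{1/4})\le e^{-L_k}.
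\]
Thus $\Phi_k-1=\Psi+R$, where $\Psi$ has spectrum in $[N_k,\infty)$, $|R|\le2e^{-L_k}$ and $|\Psi|\le E_k^{1/8}$.

Since $k'+2\le k$, we may apply \eqref{far} to $S_{k'}$ at $N+N_k$. (If $S_{k'}=1$, that tail is zero.) For $0\le N\le N_{k+2}$ we have $L_k\ge\rho(N)+2^{k+3}$, and hence
\begin{equation}\label{near}
T_N(D_k)\le\|\Psi\|_\infty T_{N+N_k}(S_{k'})+\|S_{k'}R\|_\infty\le2E_k^{-3/4}e^{-\rho(N)} .
\end{equation}

Fix $N\ge1$. If $i$ is the last rank with $N_{i+2}<N$, then $T_N(S_i)\le\frac12e^{-\rho(N)}$ by \eqref{far}. If there is no such rank, start instead from $T_N(1)=0$. At every later rank $k$ we have $T_N(S_k)\le T_N(S_{k'})+T_N(D_k)$, and \eqref{near} applies. Hence
\begin{equation}\label{negS}
T_N(S_k)\le e^{-\rho(N)}\quad\text{for all large }k .
\end{equation}
Finally, $\widehat{S_k}(0)=\widehat{S_{k'}}(0)+\widehat{D_k}(0)$. So \eqref{near} with $N=0$ gives $|\widehat{S_k}(0)-1|\le\frac12$.

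\subsection{The limit}
The coefficients $\widehat{S_k}(n)$ are bounded uniformly in $k$ and $n$. So a subsequence of $S_k$ converges to a distribution $S$. Its coefficients $c(n)$ satisfy $c(0)\neq0$. By \eqref{posS} and \eqref{negS} they obey the bounds of Theorem \ref{exist}, and in particular they tend to zero. The distribution $S$ vanishes on every $H_k$, so it is supported on $K$.

By the localization principle \cite[p.~54]{KS94}, the Fourier series of a distribution whose coefficients tend to zero converges to zero at every point outside its support. This proves Theorem \ref{exist}.\qed

\section{Probability}

We now prove Theorem \ref{unique}. We work in the upper half-plane. Let
\[
F_0(w)=\sum_{n\ge0}c(n)e^{inw},\qquad f_0(t)=\sum_{n<0}c(n)e^{int}.
\]
The second series converges a.e.\ by Carleson's theorem. Hence the first converges to $-f_0$ a.e.\ on $\R$, and by Abel's theorem $F_0$ has nontangential limit $-f_0$ a.e.

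It suffices to show that $F_0\in H^2$ as a function of $e^{iw}$. Indeed, \eqref{series} is then the Fourier series of an $L^2$ function which vanishes a.e.

\subsection{Uniform bounds}
For $j\ge1$, let $M_j$ be the least positive integer with $\rho(M_j)\ge j$, if there is one, and put $f_j=\sum_{0<n<M_j}c(-n)e^{-int}$. Then $\|f_0-f_j\|_2\le e^{-j}$. For $l\ge0$ let $Q_l$ be the part of $F_0$ with $2^l\le A(n)<2^{l+1}$. Then $\|Q_l\|_2\le C2^{l/2}$. Consequently
\[
h=1+|f_0|+\sum_je^{j/2}|f_0-f_j|+\sum_l2^{-2l/3}|Q_l|\in L^2(\T).
\]
Let $O$ be the periodic outer function with $|O|=1/h$ on $\R$. Put $F=OF_0$ and $f=Of_0$. Then $|f|\le1$, and $F\to-f$ nontangentially a.e. Since $1/O\in H^2$, it is enough to prove that \emph{$F$ is bounded}.

Let $y=\im w$, and let $n_l$ be the first index in $Q_l$. Then $|OQ_l(w)|\le2^{2l/3}e^{-n_ly}$. If $2^l>A(1/y)$, then $n_ly\ge2^l/A(1/y)$ by \eqref{conc}. Summing over $l$, we get
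\begin{equation}\label{growth}
|F(w)|\le CA(1/\im w)^{2/3}.
\end{equation}

For real $m>0$ take $j=\lfloor\rho(m)\rfloor$. Then $f_j$ has degree less than $m$, so $g_m=e^{imw}Of_j$ is a bounded analytic function. On $\R$ we have $|f-e^{-imt}g_m|\le e^{-j/2}\le e^{-\rho(m)/4}$. From now on we write $\rho$ for $\rho/4$, so that $\rho\ge\frac14$. Thus
\begin{equation}\label{gm}
|g_m|\le2,\qquad|f(t)-e^{-imt}g_m(t)|\le e^{-\rho(m)}\quad\text{a.e.}
\end{equation}
Put $G_m=e^{imw}F+g_m$. Its nontangential limits have modulus at most $e^{-\rho(m)}$ a.e.

\subsection{Brownian motion}
Let $B_t$ be planar Brownian motion started in the upper half-plane, and let $\tau$ be the time when it hits $\R$. We use the following theorem of Brelot and Doob \cite{BD63,D57}: if a harmonic function has finite nontangential limits a.e., then almost surely its values at $B_t$ converge, as $t\to\tau$, to its nontangential limit at $B_\tau$. Put
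\[
q_\lambda(w)=\mathbb P_w\bigl(|F(B_t)|<\lambda\text{ for all }t<\tau\bigr).
\]
This function is harmonic on $\{|F|<\lambda\}$ and vanishes elsewhere.

Stop the motion at $\tau$, or earlier if $|F|$ reaches $\lambda$. Up to that time $\log|G_m(B_t)|$ is a submartingale bounded above by $\log(\lambda+2)$. Hence
\begin{equation}\label{two}
|G_m(w)|\le(\lambda+2)\exp\bigl(-q_\lambda(w)\rho(m)\bigr)\qquad\text{if }|F(w)|<\lambda .
\end{equation}
This estimate will suffice at the scales where $\rho^*$ is not too large. The other scales are handled by the next lemma.

\subsection{A local Beurling estimate}

\begin{lem}\label{beur}
There are constants $\Lambda_0,C_0$ with the following property. Let $y=\im z$ and $\Lambda=A(1/y)$. If
\[
\Lambda\ge\Lambda_0,\qquad\rho^*(1/y)\ge\Lambda^{1/4},\qquad q_{\Lambda^2}(z)\ge1/\log\Lambda,
\]
then $|F(z)|\le C_0$.
\end{lem}

\begin{proof}
Rescale the plane so that $\im z=1$, replacing $\rho(m)$ by $\rho(m/y)$. Then \eqref{gm} and \eqref{two} remain valid. By \eqref{conc} and \eqref{growth},
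\begin{equation}\label{resc}
|F(w)|\le C\Lambda\max\{1,(\im w)^{-2/3}\},\qquad\int_1^\infty\frac{\rho(m)}{m^2}\,dm\ge\Lambda^{1/4}.
\end{equation}
Write $q=q_{\Lambda^2}$, $\eta=1/\log\Lambda$ and $Y=\Lambda^{1/10}$. Constants below do not depend on $z$ or $\Lambda$.

\emph{Step 1: a curve on which all $G_m$ are small.}
Take $R=C/\eta$ so that Brownian motion from $z$ leaves the rectangle $\{|\re(w-z)|<R,\ 0<\im w<R\}$ through its base with probability at least $1-\eta/2$. Let $\Omega$ be the component containing $z$ of the intersection of this rectangle with $\{|F|<\Lambda^2\}$. By the maximum principle, $\Omega$ is simply connected.

Let $\kappa$ map the unit disc conformally onto $\Omega$, with $\kappa(0)=z$. Let $\Theta$ be the set of points of the circle at which $\kappa$ has a real radial limit. The Poisson integral of $1_\Theta$ at $\zeta$ is the probability that Brownian motion from $\kappa(\zeta)$ leaves $\Omega$ through $\R$. So it is at most $q(\kappa(\zeta))$, and $\Theta$ has normalized measure at least $\eta/2$.

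Consider the points of $\Theta$ which lie in an open arc where $\Theta$ has density less than $\eta/10$. Passing to subcovers of multiplicity two, we see that they have measure at most $\eta/5$. On the radius to any other point of $\Theta$ the Poisson integral is at least $c\eta$. Also,
\[
\int_0^{2\pi}\Bigl(\int_0^1|\kappa'(re^{i\theta})|\,dr\Bigr)^2d\theta\le C\operatorname{area}(\Omega)\le CR^2 .
\]
So one of these radii has an image $\gamma$ of length at most $CR\eta^{-1/2}\le Y$. The curve $\gamma$ joins $z$ to a real point, and $q\ge c\eta$ on $\gamma$. Translate so that this real point is $0$. Then $|\re z|\le R$.

By \eqref{resc}, $q$ is harmonic in $\{\im w>\frac12\}$. Harnack's inequality gives $q(z+is)\ge\eta/(1+2s)$ for $s\ge0$. Now \eqref{two} yields
\begin{equation}\label{curve}
|G_m|\le2\Lambda^2\exp(-c\eta\rho(m)/Y)\quad\text{on }\gamma\cup[z,z+iY].
\end{equation}

\emph{Step 2: Laplace transforms.}
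Let $v(w)=(w-\bar z)^{-2}$. For $d>0$, let $\Gamma_+$ be the path from $0$ up to $id$ and then horizontally to $+\infty$. Let $\Gamma_-$ be the path from $-\infty$ horizontally to $id$ and then down to $0$. For $\pm\im\xi\ge0$ define
\[
U_\pm(\xi)=\int_{\Gamma_\pm}F(w)v(w)e^{i\xi w}\,dw+\int_{\R_\pm}f(t)v(t)e^{i\xi t}\,dt .
\]
These functions do not depend on $d$. They are continuous in the closed half-planes and analytic inside. Taking $d=1/(1+|\xi|)$ and using \eqref{resc}, we find
\begin{equation}\label{poly}
|U_\pm(\xi)|\le C\Lambda(1+|\xi|).
\end{equation}

Let $m\ge1$. Cauchy's theorem, applied to $g_mve^{imw}$, gives
\[
U_\pm(2m)=\int_{\Gamma_\pm}G_mv\,e^{imw}\,dw+\int_{\R_\pm}(f-e^{-imt}g_m)\,v\,e^{2imt}\,dt .
\]
Near $0$ the first integrand is $O((\im w)^{-2/3})$, so its primitive is continuous up to the real line. For $\im w\ge d$ it is $O(|w|^{-2})$ at infinity. So, up to orientation, we may replace $\Gamma_\pm$ by the union of $\gamma$ and the vertical ray from $z$. Above $z+iY$ we use \eqref{resc}, and elsewhere \eqref{curve} and \eqref{gm}. The result is
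\[
|U_\pm(2m)|\le\Lambda^3e^{-r(m)},\qquad r(m)=\min\{c\eta\rho(m)/Y,\ Ym\}.
\]

We have $\int_1^\infty r(m)m^{-2}dm\ge Y$. Indeed, if the minimum is always attained by the first term, this follows from \eqref{resc}. Otherwise $r(m)\ge Ym_0$ for some $m_0\geq1$ and all $m\ge m_0$, and the bound follows again.

By \eqref{poly}, the function $U_\pm(\xi)/(\Lambda^3(\xi\pm i))$ is bounded by $1$ in its half-plane. Apply the Poisson inequality to the logarithm of its modulus. For real $\xi$ and $\beta=Y^{-1/2}$, this logarithm at $\xi\pm i\beta$ is at most
\[
-\frac\beta\pi\int_2^\infty\frac{r(x/2)}{(x-\xi)^2+\beta^2}\,dx\le-\frac{c\beta Y}{1+\xi^2}.
\]
Consequently
\begin{equation}\label{tiny}
|U_\pm(\xi\pm i\beta)|\le\Lambda^4\exp(-cY^{1/4}),\qquad|\xi|\le Y^{1/8}.
\end{equation}

\emph{Step 3: recovering $F(z)$.}
We use the normalization $u(t)=\int\widehat u(\xi)e^{i\xi t}d\xi$. Fix a Schwartz function $u_0$ with $\widehat{u_0}(\xi)=e^\xi/2\pi$ for $\xi\le0$. Put $u(t)=u_0(t-\re z)$, so that $\widehat u(\xi)=e^{-i\xi z}/2\pi$ for $\xi\le0$.

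For real $\xi$, the two contour integrals in $U_++U_-$ add up to $\int_{\R+id}Fve^{i\xi w}dw$, which vanishes for $\xi\ge0$. Fourier inversion therefore gives
\begin{equation}\label{inv}
\int_\R(U_++U_-)\,\widehat u\,d\xi=F(z)v(z)+\int_\R fvu\,dt .
\end{equation}
The last integral has modulus at most $\|u_0\|_1$, and $|v(z)|=\frac14$. It remains to bound the left side.

Write $u=u_1+u_2$ with $u_1(t)=u(t)\chi(\beta t)$. Since $|\re z|\le R=o(1/\beta)$, we have $|\widehat{u_2}(\xi)|\le C_M\beta^M(1+|\xi|)^{-3}$ for every $M$. By \eqref{poly}, $u_2$ contributes at most $C_M\Lambda\beta^M$.

The function $\widehat{u_1}$ is entire. It satisfies $|\widehat{u_1}(\xi)|\le C_M(1+|\xi|)^{-M}$ for $|\im\xi|\le\beta$, because $e^{\beta|t|}\le2$ on the support of $u_1$. Move the integral of $U_\pm\widehat{u_1}$ to the line $\im\xi=\pm\beta$. By \eqref{tiny} and \eqref{poly}, its modulus is at most
\[
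C\Lambda^4\exp(-cY^{1/4})+C_M\Lambda Y^{-(M-2)/8}.
\]
With $M=100$, all these bounds tend to zero as $\Lambda\to\infty$. So for large $\Lambda$, \eqref{inv} gives $|F(z)|\le4(\|u_0\|_1+1)$.
\end{proof}

\subsection{End of the proof}
We claim that for all large $k$,
\begin{equation}\label{step}
|F(z)|=E_k\quad\Longrightarrow\quad q_{E_{k+1}}(z)\le\varepsilon_k:=2^{-k}+\frac{C2^k}{\rho^*(N_k)} .
\end{equation}
Let $y=\im z$ and $\Lambda=A(1/y)$. By \eqref{growth}, $E_k\le\Lambda^{3/4}$. Hence $1/y>N_k$, and \eqref{conc} gives $N_ky\le E_k/\Lambda\le\Lambda^{-1/4}$.

Suppose first that $\rho^*(1/y)\ge\Lambda^{1/4}$. Since $E_k>C_0$ and $E_{k+1}\le\Lambda^2$, Lemma \ref{beur} gives
\[
q_{E_{k+1}}(z)\le q_{\Lambda^2}(z)<1/\log\Lambda\le2^{-k}.
\]
In the opposite case, split the integral defining $\rho^*(N_k)$ at $1/y$:
\[
\rho^*(N_k)\le\rho(1/y)+N_ky\,\rho^*(1/y)\le\rho(1/y)+1\le5\rho(1/y).
\]
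For $m=1/y$ we have $|G_m(z)|\ge E_k/e-2\ge1$. So \eqref{two} gives
\[
q_{E_{k+1}}(z)\le\frac{\log(E_{k+1}+2)}{\rho(1/y)}\le\frac{C2^k}{\rho^*(N_k)}.
\]
This proves \eqref{step}.

Under the hypothesis of Theorem \ref{unique} the sum in \eqref{cond} is finite, so $\sum\varepsilon_k<\infty$. Suppose that $F$ is unbounded. Then for every large $k$ there is a point where $|F|=E_k$. Start Brownian motion there. By \eqref{step} and the strong Markov property, $|F(B_t)|$ reaches all the levels $E_j$, $j>k$, before time $\tau$ with probability at least
\[
\prod_{j\ge k}(1-\varepsilon_j)>0 .
\]
But $F(B_t)$ has a finite limit almost surely. This contradiction shows that $F$ is bounded and proves Theorem \ref{unique}.\qed

\section{Consequences}\label{cons}

\subsection{Proof of Theorem \ref{smooth}}
For large $n$ let $a(n)=n^{-1/2}\exp(\log n/(\log\log n)^\alpha)$. Then $a(n)^2/A(n)$ is comparable to $1/(n(\log\log n)^\alpha)$.

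For $\alpha=1$ take $\rho(x)=\log x\cdot\log\log\log x$ for large $x$. Then $\rho^*\le C\rho$ and \eqref{crit} holds, so Theorem \ref{exist} applies. For $\alpha>1$, the bound $c(n)=O(1/|n|)$, $n<0$, gives \eqref{tails} with $\rho=\max(1,\frac12\log x)$, after the series is multiplied by a constant. The sum in \eqref{crit} is then finite, so Theorem \ref{unique} applies.\qed

\subsection{Proof of the Corollary}
If $\rho(x)=\omega(\log x)$ for $x\ge1$, then $\rho^*(x)=\omega^*(\log x)$.

Suppose that \eqref{critw} holds. Choose a function $0<\varepsilon(t)\le\frac12$ which decreases to zero so slowly that $\int^\infty\varepsilon/\omega^*=\infty$. Put
\[
a(n)^2=\frac1n\exp\int_0^{\log n}\varepsilon(t)\,dt .
\]
This sequence is decreasing and doubling, and $a(n)=n^{-1/2+o(1)}$. Since $\varepsilon$ decreases, $A(n)\le Cna(n)^2/\varepsilon(\log n)$. Hence \eqref{crit} holds with $\rho=1+\omega(\log^+x)$, and Theorem \ref{exist} applies.

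Conversely, let a null series satisfy \eqref{qa}. Its coefficients are bounded, by the Cantor--Lebesgue theorem. Since $\omega(t)\ge t$,
\[
\sum_{n\ge N}e^{-2\omega(\log n)}\le e^{-\omega(\log N)/2}\sum_{n\ge1}n^{-3/2}.
\]
So a constant multiple of the series satisfies \eqref{tails} with $\rho=\max(1,\frac14\omega(\log^+x))$. Theorem \ref{unique} with $a\equiv1$ gives $\sum1/(n\omega^*(\log n))=\infty$, which is \eqref{critw}.\qed

\subsection{Regular and irregular weights}
If $\omega(t)=O(e^{\theta t})$ with $\theta<1$, then
\[
\omega(t)\le\omega^*(t)\le\omega\bigl(t/(1-\theta)\bigr)+C .
\]
So \eqref{critw} reduces to the condition $\sum1/\omega(n)=\infty$ of Kozma and Olevski\u{\i}.

For an irregular example, take $t_1$ large and put
\[
w_k=\frac{e^{t_k}}{k^2t_k},\qquad t_{k+1}=t_ke^{w_k},\qquad\omega(t)=w_kt\quad(t_k\le t<t_{k+1}).
\]
Then $\omega(t)/t$ is nondecreasing. Each interval contributes $1$ to $\int dt/\omega$ and $O(k^{-2})$ to $\int\omega(t)e^{-t}dt$. Thus $\sum1/\omega(n)=\infty$ and $\sum\omega(\log n)/n^2<\infty$, and neither of the earlier uniqueness conditions is met. However, on $[t_k,t_{k+1})$,
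\[
\omega^*(t)\ge\omega(t_{k+1})e^{t-t_{k+1}}=e^t/(k+1)^2 .
\]
So \eqref{critw} fails, and no null series satisfies \eqref{qa}.

\begin{thebibliography}{BEK04}

\bibitem[Be89]{B89} A. Beurling, \emph{On quasianalyticity and general distributions} (Stanford lectures, 1961), Collected Works, vol.~1, Birkh\"auser, 1989.

\bibitem[Bo88]{B88} A. Borichev, \emph{Boundary uniqueness theorems for almost analytic functions, and asymmetric algebras of sequences}, Mat. Sb. 136 (1988); English translation in Math. USSR Sb. 64 (1989).

\bibitem[BEK04]{BEK04} A. Bourhim, O. El-Fallah and K. Kellay, \emph{Boundary behaviour of functions of Nevanlinna class}, Indiana Univ. Math. J. 53 (2004).

\bibitem[BD63]{BD63} M. Brelot and J. L. Doob, \emph{Limites angulaires et limites fines}, Ann. Inst. Fourier 13 (1963), 395--415.

\bibitem[D57]{D57} J. L. Doob, \emph{Conditional Brownian motion and the boundary limits of harmonic functions}, Bull. Soc. Math. France 85 (1957), 431--458.

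\bibitem[I57]{I57} O. S. Iva\v{s}ev-Musatov, \emph{On the coefficients of trigonometric null series}, Izv. Akad. Nauk SSSR Ser. Mat. 21 (1957).

\bibitem[KS94]{KS94} J.-P. Kahane and R. Salem, \emph{Ensembles parfaits et s\'eries trigonom\'etriques}, 2nd ed., Hermann, 1994.

\bibitem[K]{K} T. W. K\"orner, \emph{On the theorem of Iva\v{s}ev-Musatov} I, II, Ann. Inst. Fourier 27 (1977), 97--115, and 28 (1978), 123--142; III, Proc. London Math. Soc. 53 (1986).

\bibitem[KO03]{KO03} G. Kozma and A. Olevski\u{\i}, \emph{A null series with small anti-analytic part}, C. R. Math. Acad. Sci. Paris 336 (2003); arXiv:math/0510403.

\bibitem[KO04]{KO04} G. Kozma and A. Olevski\u{\i}, \emph{Maximal smoothness of the anti-analytic part of a trigonometric null series}, C. R. Math. Acad. Sci. Paris 338 (2004); arXiv:math/0510401.

\bibitem[KO06]{KO06} G. Kozma and A. Olevski\u{\i}, \emph{Analytic representation of functions and a new quasi-analyticity threshold}, Ann. of Math. 164 (2006), 1033--1064.

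\bibitem[KO13]{KO13} G. Kozma and A. Olevski\u{\i}, \emph{Singular distributions, dimension of support, and symmetry of Fourier transform}, Ann. Inst. Fourier 63 (2013); arXiv:1004.3631.

\bibitem[LP26]{LP26} A. Limani and T. Persson, \emph{Asymmetric uniqueness sets in $\ell^q$}, arXiv:2603.08482.

\end{thebibliography}

\end{document}
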